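\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Valuations of hypergeometric and general solutions of $q$-Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact condition under which the third ultradiscrete Painlev\'e equation is solved by the valuation of a $q$-hypergeometric solution of any order. We give these solutions in closed form and show that, generically, there are no others. We also treat arbitrary solutions of the sixth $q$-Painlev\'e equation over a non-archimedean field, allowing cancellation. Their valuations are eventually quasi-linear in residue characteristic zero, but need not be over $\mathbb{Q}_p$. At large non-resonant energy they agree with a single ultradiscrete solution at all but finitely many times.
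\end{abstract}
\maketitle

A non-archimedean valuation turns products into sums and, unless leading terms cancel, sums into maxima. In the absence of cancellation it therefore takes a solution of $q$-$\mathrm{P}_{\mathrm{III}}$,
\begin{equation}\label{qP3}
w_{n+1}w_{n-1}=\frac{cd\,(w_n+a_n)(w_n+b_n)}{(w_n+c)(w_n+d)},\qquad a_n=aq^n,\quad b_n=bq^n,
\end{equation}
to a solution of $u$-$\mathrm{P}_{\mathrm{III}}$,
\begin{equation}\label{uP3}
\begin{split}
W_{n+1}+W_{n-1}=C+D&+\max(W_n,A_n)+\max(W_n,B_n)\\
&-\max(W_n,C)-\max(W_n,D),
\end{split}
\end{equation}
where $A_n=A+nQ$ and $B_n=B+nQ$. Ormerod \cite{O} observed that this can happen for Riccati solutions, although their evolution contains a minus sign. He obtained an explicit family with $C=D$ and $B-A=Q$. He asked for the precise conditions under which hypergeometric solutions exist, and for control of the valuation over all time.

Later work has mostly kept track of signs by enlarging the equation with parity variables. In that setting Takemura and Tsutsui \cite{TT} found Riccati-type solutions of the sixth equation, and Isojima \cite{I} computed the limits of determinants of $q$-Bessel functions of integer order. Murata \cite{Mu} constructed two-parameter solutions of the equation of type $A_6^{(1)}$. Negativity and the confinement of ultradiscrete singularities are studied in \cite{KL,JL,O2}.

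We answer the first of Ormerod's questions for hypergeometric solutions of every order. Equation \eqref{uP3} has such a solution if and only if
\[
|A-B|+|C-D|\ \text{ is an odd multiple of } Q.
\]
For the second question we consider all solutions of $q$-$\mathrm{P}_{\mathrm{VI}}$ \cite{JS}, written as in \cite{JSRG} in the form
\begin{equation}\label{qP6}
w_{n+1}w_{n-1}=\frac{c_{n+1}d_{n+1}(w_n+a_n)(w_n+b_n)}{(w_n+c_n)(w_n+d_n)}.
\end{equation}
Here $c_n$, $d_n$, $q^{-n}a_n$ and $q^{-n}b_n$ are nonzero and have period two, and $a_nb_n/(c_nd_n)$ is proportional to $q^{2n}$. This contains \eqref{qP3}. Over $\mathbb{C}$, asymptotics of \eqref{qP6} have been obtained from the linear problem, under genericity assumptions, by Mano \cite{Ma} and Roffelsen \cite{R}. Our argument uses only the nonlinear equation and places no further condition on the coefficients.

In section \ref{sec:tools} we introduce an energy whose behaviour is insensitive to cancellation. In section \ref{sec:all} we use it to prove quasi-linearity (Theorem \ref{thm:ql}) and the confinement of cancellations (Theorem \ref{thm:conf}). In section \ref{sec:hyper} we generate the $q$-hypergeometric solutions, and in section \ref{sec:ultra} we determine which of them solve \eqref{uP3} (Theorem \ref{thm:hyp}).

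\section{Algebraic Tools}\label{sec:tools}

Let $\K$ be a field of characteristic zero with a non-archimedean absolute value, and put $\nu=\log|\cdot|$. The field $\Omega$ of \cite{O} is an example, with residue field $\mathbb{Q}$. We may enlarge $\K$ to be complete and algebraically closed. Capitals denote valuations of coefficients, and we assume $Q=\nu(q)\neq0$. We write $y_+=\max(y,0)$.

A \emph{solution} is a sequence in $\K^\times$ for which no denominator vanishes. A \emph{cancellation} is an instance of $\nu(x+y)<\max(\nu(x),\nu(y))$. It requires $\nu(x)=\nu(y)$. The ultradiscrete form of \eqref{qP6} is defined as in \eqref{uP3}.

Put $x_n=w_n/\sqrt{c_nd_n}$, and reverse $n$ if $|q|>1$. Then \eqref{qP6} becomes
\begin{equation}\label{nf}
x_{n+1}x_{n-1}=\frac{x_n^2+f_nt_nx_n+t_n^2}{x_n^2+g_nx_n+1},\qquad t_{n+1}=\rho t_n,\quad |\rho|<1,
\end{equation}
where $\rho=q^{\pm1}$ and $f_n,g_n$ have period two. Two monomial substitutions preserve this form.
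\begin{itemize}
\item The substitution $\hat x_n=t_n/x_n$ interchanges $f$ and $g$.
\item The substitution $t'_n=1/t_n$, with $x_n'=1/x_n$ for even $n$ and $x'_n=x_n/t_n$ for odd $n$, interchanges $f_n$ and $g_n$ for odd $n$. Followed by reversal of $n$, it exchanges the two ends $n\to\pm\infty$.
\end{itemize}

We use the following truncation of the invariant \cite{QRT} of the autonomous map:
\[
H_n=(x_{n+1}+x_{n-1})(x_n+g_n+x_n^{-1})+g_{n+1}x_n .
\]
Let $\hat H_n$ be the same expression in $\hat x$ and $f$.

\begin{definition}
A time $n$ is \emph{upper} if $|x_n|\ge|\hat x_n|$, and \emph{lower} otherwise. It is a \emph{crossing} if $n$ and $n+1$ are of different types. The \emph{energy} $h_n$ is $|H_n|$ at upper times and $|\hat H_n|$ at lower times.
\end{definition}

Write $x=x_n$ and $y=x_{n+1}$. Eliminating $x_{n-1}$ and $x_{n+2}$ by \eqref{nf} gives
\begin{align}
H_n&=\frac xy\Big(1+f_n\hat x+\hat x^2+y^2+g_{n+1}y+g_n\frac{y^2}{x}+\frac{y^2}{x^2}\Big),\label{I0}\\
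H_{n+1}-H_n&=\rho f_{n+1}\hat x-\rho^{-1}f_n\hat y+(\rho-\rho^{-1})\hat x\hat y,\label{I1}\\
\hat H_{n+1}-\rho H_n&=(\rho^{-1}-\rho)\,y/x+f_{n+1}\hat x-\rho g_ny.\label{I2}
\end{align}
The hatted versions of these identities also hold. Moreover
\[
\hat x_{n\pm1}(\hat x_n+f_n+\hat x_n^{-1})=\rho^{\pm1}x_{n\mp1}(x_n+g_n+x_n^{-1}).
\]
So $t_nH_n'$ equals $\hat H_n$ for even $n$ and $H_n$ for odd $n$, and similarly with hats exchanged. It follows that
\begin{equation}\label{hprime}
h'_n=h_n/|t_n|,
\end{equation}
provided a time with $|x_n|=|\hat x_n|$ is assigned the appropriate type.

Let $M=\max(1,|f_0|,|f_1|,|g_0|,|g_1|)$ and $\epsilon_n=M|t_{n-1}|^{1/2}$. Fix $n_0>0$ such that $\epsilon_n<1$ for $n\geq n_0$, and such that the same holds for the reversed primed equation.

\begin{lemma}\label{ladder}
Let $n\ge n_0$.
\begin{enumerate}
\item If $n$ and $n+1$ are upper, then $|H_{n+1}-H_n|\le\epsilon_n$.
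\item If $n$ is upper and $n+1$ is lower, then $h_n=|x_n/x_{n+1}|>|\rho|^{-1/2}$ and
\[
h_{n+1}\le\max\big(|\rho|h_n,\ (|\rho|h_n)^{-1}\big),
\]
with equality unless $|\rho|h_n=1$.
\end{enumerate}
The hatted statements also hold. Each solution has only finitely many crossings $n\geq n_0$.
\end{lemma}

\begin{proof}
At an upper time $|\hat x_n|\le|t_n|^{1/2}$, so (1) follows from \eqref{I1}. In (2) we have $|y|<|t_{n+1}|^{1/2}$ and $|y/x|<|\rho|^{1/2}$. The bracket in \eqref{I0} therefore has modulus one. The last two terms of \eqref{I2} have modulus less than one, which gives the bound on $h_{n+1}$.

Let $m<m'$ be consecutive crossings. By (1), $h_{m+1}=h_{m'}>|\rho|^{-1/2}$. Since $(|\rho|h_m)^{-1}<|\rho|^{-1/2}$, part (2) forces $h_{m'}=|\rho|h_m$. This can happen only finitely often.
\end{proof}

\section{Valuations of arbitrary solutions}\label{sec:all}

By Lemma \ref{ladder} and the hat symmetry, we may assume when studying $n\to+\infty$ that all large $n$ are upper. We first record what this gives when the ultradiscrete equation does hold. This is the behaviour conjectured in \cite{TT}, and we need it in section \ref{sec:ultra}.

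\begin{lemma}\label{linear}
If $X_n=\nu(x_n)$ solves the ultradiscrete form of \eqref{nf} for large $n$, then it is eventually affine, with slope in $[\nu(\rho),0]$. Eventually it lies weakly above the valuations of the roots of the numerator and weakly below those of the denominator.
\end{lemma}

\begin{proof}
Let $\pm G_n$ be the valuations of the roots of the denominator. For large $n$ we have $X_n\ge\frac12\nu(t_n)$, and the equation reads
\[
X_{n+1}-2X_n+X_{n-1}=-(X_n-G_n)_+-(X_n+G_n)_+ .
\]
So $X$ is concave. If it ever decreases, it tends to $-\infty$ and the right side eventually vanishes. Otherwise its increments converge, so the right side tends to zero. As $X$ is then nondecreasing, the right side is identically zero and $X$ is constant.
\end{proof}

For a general solution put $v_n=1/x_n$ and $U_n=1+f_nt_nv_n+t_n^2v_n^2$. Then
\begin{equation}\label{v}
U_n(v_{n+1}+v_{n-1})=H_nv_n-g_{n+1},\qquad U_nv_{n+1}v_{n-1}=v_n^2+g_nv_n+1 .
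\end{equation}
An \emph{exponential polynomial} is a finite sum $\sum p_\lambda(n)\lambda^n$, with polynomials $p_\lambda$ and bases $\lambda\in\K^\times$.

\begin{lemma}\label{series}
If all large $n$ are upper, then for large $n$ there is a convergent expansion $v_n=\sum_\lambda p_\lambda(n)\lambda^n$. The bases lie in a finitely generated group. For each $\theta>0$, only finitely many have modulus greater than $\theta$, and the remaining terms sum to $O(\theta^n)$.
\end{lemma}

\begin{proof}
We have $v_n=O(|\rho|^{-n/2})$. By Lemma \ref{ladder}, $H_n=H+O(|\rho|^{n/2})$ for some $H\in\K$. Write the first equation of \eqref{v} as
\begin{equation}\label{lin}
v_{n+1}-Hv_n+v_{n-1}=-g_{n+1}+(H_n-H)v_n-(U_n-1)(v_{n+1}+v_{n-1}).
\end{equation}

Say that a sequence is known to order $\theta$ if it is an exponential polynomial plus $O(\theta^n)$. If $\lambda\ne0$ and $y_{n+1}-\lambda y_n$ is known to order $\theta$, then so is $y_n$. Indeed, one sums the error forwards if $|\lambda|\le\theta$ and backwards otherwise.

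Suppose $v$ is known to order $\theta\le|\rho|^{-1/2}$. By \eqref{I1}, $H_n$ is known to order $|\rho|\theta$. The right side of \eqref{lin} is then known to order $|\rho|^{1/2}\theta$. Factoring the operator on the left shows that $v$ is too. By induction, $v_n$ and $H_n$ are known to every order.

Choose $\tau,\mu\in\K^\times$ with $|\tau|<1$, $|\tau H|<1$ and $|\mu|=|\rho|^{3/4}$. We can write
\[
v_n=P_n+\tau^n\phi_n,\qquad H_n=H+P^*_n+(\tau\mu)^n\psi_n ,
\]
where $\phi_n,\psi_n\to0$, and where $P_n=O(|\rho|^{-n/2})$ and $P^*_n=O(|\rho|^{n/2})$ are exponential polynomials. Equation \eqref{lin} at $n+1$, and equation \eqref{I1}, take the form
\begin{equation}\label{fix}
\phi_n=\tau H\phi_{n+1}-\tau^2\phi_{n+2}+\cdots,\qquad \psi_n=\tau\mu\psi_{n+1}+\cdots .
\end{equation}
The omitted terms are polynomials in $\phi_n,\phi_{n+1},\phi_{n+2},\psi_{n+1}$ whose coefficients are exponential polynomials. The coefficients of the nonconstant terms are $O(|\rho|^{n/4})$. The constant terms tend to zero because all other terms do. Hence all bases $\lambda$ that occur have $|\lambda|<1$.

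Let $J$ bound the degrees in $n$ of these coefficients. Consider the monoid generated by the symbols $n^j\lambda^n$, with $j\le J$ and $\lambda$ one of these bases. Let $\mathcal A$ be the Banach algebra of formal series $\sum c_{\lambda j}n^j\lambda^n$ supported on this monoid, with $|c_{\lambda j}||\lambda|^{n_1}\to0$ and with norm $\sup|c_{\lambda j}||\lambda|^{n_1}$. Neither the shift in $n$ nor evaluation at an integer $n\ge n_1$ increases norms.

For large $n_1$, all coefficients in \eqref{fix} have norm less than one. The right side is then a contraction of the unit ball of $\mathcal A^2$. It is also a contraction of the unit ball of pairs of bounded sequences on $n\ge n_1$, and that ball contains $(\phi,\psi)$. By uniqueness, $(\phi,\psi)$ is the evaluation of the fixed point in $\mathcal A^2$.
\end{proof}

We now apply the Skolem--Mahler--Lech theorem \cite{L}: a nonzero linear recurrence sequence in characteristic zero has finitely many zeros if no ratio of distinct characteristic roots is a root of unity. Its use to compute valuations follows Garoufalidis \cite{G}, who treated linear $q$-difference equations.

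\begin{theorem}\label{thm:ql}
Let $\K$ have residue characteristic zero, and let $w$ be any solution of \eqref{qP6}. At each end $n\to\pm\infty$ there is an $m\geq1$ such that $\nu(w_n)$ is eventually affine on each residue class modulo $m$. In particular, the set of times at which $\nu(w)$ violates the ultradiscrete equation is eventually periodic.

The least such $m$ can be any integer $m\geq2$, even for \eqref{qP3}. The conclusion fails over every $\mathbb{Q}_p$.
\end{theorem}

\begin{proof}
By the two symmetries it suffices to treat $v_n$ as in Lemma \ref{series}. Let $\mathfrak m$ be the maximal ideal of the valuation ring. Choose $m$ so that the $m$th powers of the bases generate a torsion free subgroup of $\K^\times/(1+\mathfrak m)$. On a class $n=n_2+mk$, collect the terms with equal $\lambda^m$. Some terms survive, since $v_n\ne0$.

Let $\Lambda$ be a surviving $\lambda^m$ of largest modulus. Then $v_n=\Lambda^k(y_k+o(1))$, where $y$ is a nonzero exponential polynomial whose bases are units. It satisfies a monic recurrence with integral coefficients and unit constant term. So $|y_k|$ attains its maximum, which we scale to be one. The residue of $y$ is a nonzero recurrence sequence, and every ratio of its characteristic roots is $1$ or has infinite order. It has finitely many zeros, so $|y_k|=1$ for large $k$. This proves the first assertion. The second follows because the difference of the two sides of the ultradiscrete equation is then eventually affine on residue classes.

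For the examples, take $|q|>1$, $|b|<1$, $c=-1$ and $d=\zeta$ a root of unity. Choose $b\notin q^{\Z}$, and let $a=bd/(qc)$. Equation \eqref{qP3} then has the Riccati solutions \eqref{ric} below. For these, $u_n=1/w_n$ satisfies
\[
u_n=\frac{1+\zeta u_{n+1}}{1-\zeta b_nu_{n+1}} .
\]
Take $|b|<|u_0|<1$, avoiding the countably many $u_0$ for which some $u_n$ is $0$ or $\infty$. For $k\geq0$, the value $u_{-k}$ differs from $1+\zeta+\dots+\zeta^{k-1}+\zeta^ku_0$ by at most $|b|$. If $\zeta$ has order $m\geq2$, then $\nu(w_{-k})$ equals $-\nu(u_0)>0$ when $m$ divides $k$, and equals $0$ otherwise.

Over $\mathbb{Q}_p$ take $\zeta=1$. Then $u_{-k}-k$ converges in $\Z_p$. So $\nu(w_{-k})$ takes each of the values $j\log p$, $j\geq 0$, infinitely often, which no quasi-linear sequence does.
\end{proof}

We next ask whether a cancellation has any lasting effect. Let
\[
\mathcal D(H)=H^2+g_0g_1H+g_0^2+g_1^2-4,
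\]
and let $\hat{\mathcal D}$ be the same polynomial in $f_0,f_1$. Call $h>1$ \emph{non-resonant} if no number $h^{\pm1}|\rho|^k$, $k\in\Z$, equals $1$ or the modulus of a root of $\mathcal D\hat{\mathcal D}$.

\begin{lemma}\label{escape}
Let $h$ be non-resonant. There is an $n^*$ such that every solution with $h_{n_0}=h$ satisfies $|t_n|<|x_n|<1$ for all $n\ge n^*$. If $h>|\rho|^{-1/2}$, every such solution has a crossing $n\geq n_0$.
\end{lemma}

\begin{proof}
Divide the times $n\geq n_0$ into runs of constant type. By Lemma \ref{ladder}, the number of runs is bounded in terms of $h$. The energy is constant on each run, and belongs to a finite set of non-resonant numbers determined by $h$. Consider an upper run, and let $h$ now denote its energy. On this run $|U_n|=1$.

If $|v_n|>M$, then \eqref{v} shows that $|v_{n-1}|$ and $|v_{n+1}|$ are $h|v_n|$ and $|v_n|/h$ in some order. The run therefore consists of three stretches, any of which may be empty. In the first, $|v_n|>M$ decreases by the factor $h$ at each step. In the second, $|v_n|\le M$. In the third, $|v_n|>M$ increases by the factor $h$ at each step.

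Since $|v_n|\le|t_n|^{-1/2}$ on the run, the length of the first stretch is bounded in terms of its starting time. So is that of the third if $h>|\rho|^{-1/2}$. If $h\le|\rho|^{-1/2}$, there is no further crossing. On the third stretch $|t_n|<|x_n|<1$. It remains to bound the length of the second stretch.

Suppose that it contains $[m-2k,m+2k]$, and put $H=H_m$. The sequence
\[
\pi_n=\frac{Hg_{n+1}+2g_n}{H^2-4}
\]
has period two, satisfies $\pi_{n+1}+\pi_{n-1}=H\pi_n-g_{n+1}$, and has $|\pi_n|\le M$. Put $e_n=v_n-\pi_n$. For $|n-m|\le k$, equation \eqref{lin} gives
\[
|e_n|\le\max\big(|e_{n-1}|/h,\ |e_{n+1}|/h,\ M\epsilon_{n_0+k}\big).
\]
Hence $e_{m-1},e_m,e_{m+1}$ and $U_m-1$ tend to zero uniformly as $k\to\infty$. By the second equation of \eqref{v}, so does
\[
\pi_{m+1}^2-\pi_m^2-g_m\pi_m-1=-\mathcal D(H)/(H^2-4).
\]
Non-resonance makes the modulus of this quantity at least one. So $k$ is bounded.
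\end{proof}

\begin{theorem}\label{thm:conf}
There are a constant $h^*$ and a finite set $\Sigma\subset\mathbb{R}/Q\Z$, depending only on the coefficients of \eqref{qP6}, with the following property. If a solution $w$ has $h_0>h^*$ and $\log h_0\notin\Sigma$, then there is a solution $W$ of the ultradiscrete equation with $\nu(w_n)=W_n$ for all but finitely many $n\in\Z$. This holds in any residue characteristic.
\end{theorem}

\begin{proof}
Let $\Sigma$ consist of the classes of $\log h$ for which $h$ is resonant, or $h/|t_0|$ is resonant for the primed equation.

For $|n|\le n_0$, the right side of whichever of \eqref{I1}, \eqref{I2} and their hatted versions applies is bounded independently of the solution. This is so however ties $|x_n|=|\hat x_n|$ are assigned. Hence $h_{n+1}\in\{h_n,|\rho|h_n\}$ whenever either energy is large enough. For suitable $h^*$, the energy $h_{n_0}$ of $w$ is therefore large and non-resonant. By Lemma \ref{escape}, $w$ has a first crossing $m\ge n_0$, and $h_m=h_{n_0}$.

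Let $\mathbb T\subset\K^2$ be the set of pairs with moduli $|x_m|$ and $|x_{m+1}|$. Consider any solution whose data at times $m,m+1$ lie in $\mathbb T$. It has a crossing at $m$, with the same energy as $w$. By Lemma \ref{ladder}, each step back to $n_0$ multiplies the energy by $1$ or $|\rho|^{-1}$. The same is then true down to $-n_0$.

So $h_{n_0}$ and, by \eqref{hprime}, $h'_{-n_0}$ lie in finite sets of non-resonant numbers. Apply Lemma \ref{escape} at both ends. It gives an $n^*$ such that, for each $n$ with $|n|\ge n^*$, the modulus $|x_n|$ is bounded above and away from zero over all these solutions.

Fix such an $n$ and write $x_n=F/G$, with $F$ and $G$ coprime polynomials in $x_m,x_{m+1}$. The points of $\mathbb T$ which do not generate a solution lie on countably many curves. By Baire's theorem the others are dense. The bounds therefore show that $F$ and $G$ have the same zeros on $\mathbb T$. As $\mathbb T$ is open and $\K$ is algebraically closed, one zero would give infinitely many, contrary to coprimality.

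By Kapranov's theorem \cite[Theorem 3.1.3]{MS}, a polynomial without zeros on $\mathbb T$ has a single dominant monomial there. Hence $|x_n|$ is constant on $\mathbb T$. Its value is the one obtained by taking $x_m,x_{m+1}$ to be indeterminates, with the Gauss norm of $\mathbb T$.

For this generic solution, rescale each $x_n$ by a constant to make it a unit. The residues of two consecutive terms are algebraically independent at time $m$. The reduced equation expresses the product of the residues at $n\pm1$ as a nonzero rational function of the residue at $n$, so independence persists at all times. No cancellation can then occur, and the valuation of the generic solution is the required $W$.
\end{proof}

\section{The $q$-hypergeometric solutions}\label{sec:hyper}

We return to \eqref{qP3}. Reversing $n$ if necessary and rescaling $\nu$, we take $Q=1$. Put
\[
\kappa=\frac{qac}{bd},\qquad
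z_n=\frac{w_{n+1}(w_n+c)}{d(w_n+b_n)}=\frac{c(w_n+a_n)}{w_{n-1}(w_n+d)} .
\]
Equation \eqref{qP3} says that the two expressions for $z_n$ agree. With $x=w_n$ and $y=w_{n+1}$, let
\begin{align*}
R_1&=y(x+c)+d(x+b_n), & R_3&=x(y+d)+c(y+a_{n+1}),\\
R_2&=y(x+c)+\kappa d(x+b_n), & R_4&=\kappa x(y+d)+c(y+a_{n+1}).
\end{align*}
If $\kappa=1$, then $R_1=R_3$, and the condition $z_n=-1$ is preserved in time. This gives the \emph{Riccati solutions}
\begin{equation}\label{ric}
w_{n+1}=-d\,\frac{w_n+b_n}{w_n+c},\qquad w_{n-1}=-c\,\frac{w_n+a_n}{w_n+d}.
\end{equation}

For $\kappa\neq1$ we use the B\"acklund transformation (cf.\ \cite{JSRG,S})
\[
\B:\quad \tilde w_n=w_n\,\frac{z_n+1}{z_n+\kappa},\qquad (\tilde a,\tilde b,\tilde c,\tilde d)=(a/\kappa,\,b,\,c/\kappa,\,d).
\]
Direct substitution gives $\tilde x=xR_1/R_2$, $\tilde y=yR_3/R_4$ and
\[
\frac{\tilde x+b_n}{x+b_n}=\frac{R_3}{R_2},\quad
\frac{\tilde x+\tilde c}{x+c}=\frac{R_4}{\kappa R_2},\quad
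\frac{\tilde y+d}{y+d}=\frac{R_2}{R_4},\quad
\frac{\tilde y+\tilde a_{n+1}}{y+a_{n+1}}=\frac{R_1}{R_4}.
\]
Both expressions for $\tilde z_n$ therefore equal $z_n/\kappa$. So $\tilde w$ is a solution and $\B$ is an involution. In terms of
\[
\Gamma=D-C,\qquad \Delta=B-A,\qquad K=\nu(\kappa)=1-\Gamma-\Delta,
\]
it acts by $(\Gamma,\Delta)\mapsto(1-\Delta,1-\Gamma)$. The relabellings $c\leftrightarrow d$ and $a\leftrightarrow b$ change the signs of $\Gamma$ and $\Delta$.

\begin{definition}
A solution of \eqref{qP3} is \emph{hypergeometric} if, for $n\ll0$, it is obtained from a Riccati solution by a finite chain of relabellings and maps $\B$.
\end{definition}

As usual, the maps are understood on the space of initial conditions, so intermediate solutions may pass through $0$ or $\infty$. This is the hierarchy of $q$-Bessel type, for which determinant formulae are given in \cite{KOS}. The set of numbers $q^{\mathrm{odd}}(a/b)^{\pm1}(c/d)^{\pm1}$ is unchanged along a chain. So a hypergeometric solution has $\kappa=q^{-2N}$ for some labelling and some integer $N\ge0$.

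We recall what we need from Sakai's theory \cite{S}. The space of initial conditions is the $(x,y)$-surface $\mathbb P^1\times\mathbb P^1$, blown up at two points on each of the four boundary lines $x,y\in\{0,\infty\}$. Let $\alpha$ be the class of a $(1,1)$-curve through $(-b_n,0)$, $(-c,\infty)$, $(0,-a_{n+1})$ and $(\infty,-d)$. Let $\delta$ be the anticanonical class.

When $a_n,b_n\notin\{c,d\}$ at the times concerned, time evolution and $\B$ are isomorphisms of these surfaces, and $\B$ acts on divisor classes as the reflection in $\alpha$. The period map is a homomorphism from the root lattice to $\K^\times$, with $\alpha\mapsto\kappa$ and $\delta\mapsto q^2$. It takes the value $1$ on the class of any curve disjoint from the boundary.

\begin{lemma}\label{nodal}
If $\Gamma\notin\Z$ and $\kappa=1$, every hypergeometric solution satisfies $z_n=-1$ for $n\ll0$.
\end{lemma}

\begin{proof}
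For $n\ll0$ the defining chain is an isomorphism. It takes the Riccati curve to an irreducible curve, disjoint from the boundary, whose class lies in the orbit of $\alpha$. That orbit is contained in the set of roots $\pm\alpha+k\delta$ and $\pm\alpha'+k\delta$, where $\alpha'$ is obtained from $\alpha$ by $a\leftrightarrow b$. Their periods are $q^{2k}$ and $q^{2k}(b/a)^{\pm2}$. Since $\Delta=1-\Gamma\notin\Z$, only $\pm\alpha$ have period $1$. The class $-\alpha$ is not effective, so the curve is $R_1=0$.
\end{proof}

The effect of $\B$ on valuations is easy to follow at the two ends. Write $W_n=\nu(w_n)$.

\begin{lemma}\label{tails}
Suppose that $\Gamma,\Delta\notin[0,1]$ and $K\ne0$.
\begin{enumerate}
\item Let $W_n=Rn+S$ for $n\ll0$, with $0<R<1$. Then $\B$ involves no cancellation there. The pair of sequences $W_n-\min(C,D)$ and $\max(A_n,B_n)-\min(C,D)$ changes only by a common shift of $n$.
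\item Let $W_n=n/2+O(1)$ and $W_n+W_{n+1}=\frac12(A_n+B_n+C+D+1)$ for $n\gg0$. Then $\B$ involves no cancellation there. We have $\tilde W_n=W_n-K/2$, and $\tilde W$ has the same two properties.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\nu(z_n)=R-\Gamma$, which is neither $0$ nor $K$. So $W_n$ changes by $\max(R,\Gamma)-\max(R,1-\Delta)$. Also $\min(C,D)$ changes by $\Gamma_+-(1-\Delta)_+$, and $\max(A_n,B_n)$ changes by $(\Gamma-1)_+-(-\Delta)_+$. The two sequences thus change by $eR$ and $e$, where $e=\mathbf 1_{\Gamma<0}-\mathbf 1_{\Delta>1}$. This is the shift $n\mapsto n+e$.

In (2), $\nu(z_n)=W_n+W_{n+1}-D-B_n=K/2$, which is neither $0$ nor $K$. The formula for $\tilde W$ follows, and $A_n+B_n+C+D$ decreases by $2K$.
\end{proof}

\section{Ultradiscrete hypergeometric solutions}\label{sec:ultra}

Choose the labels so that $\Gamma,\Delta\ge0$. Translate $W$ and $n$ so that $C=0$ and $B_n=n+\beta$, with $0\le\beta\le1$. Then \eqref{uP3} reads
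\begin{equation}\label{red}
W_{n+1}+W_{n-1}=B_n+(W_n-B_n)_++(B_n-\Delta-W_n)_+-(-W_n)_+-(W_n-\Gamma)_+ .
\end{equation}
The substitution $W_n\mapsto B_n-W_n$ interchanges $\Gamma$ and $\Delta$.

We begin with integer solutions for $\beta=0$ and $(\Gamma,\Delta)=(k,l)$, where $k,l\ge0$ are integers with $k+l=2N+1$. For $k<l$, define
\[
\omega^{k,l}_n=\begin{cases}
0\ \ (k\text{ even}),\qquad n\ \ (k\text{ odd}), & n\le1,\\[2pt]
\frac12\big(n-(-1)^k\sin\frac{\pi n}{2}\big), & -1\le n\le 2k+1,\\[2pt]
\lfloor (n+k+1)/3\rfloor, & 2k-1\le n\le N+l+1,\\[2pt]
N+\lfloor (n-N-l+1)/2\rfloor, & n\ge N+l-1 .
\end{cases}
\]
Consecutive formulae agree on their three common points. On the ranges $n\le0$, $0\le n\le 2k$, $2k\le n\le N+l$ and $n\geq N+l$, the right side of \eqref{red} equals
\[
2\omega_n,\qquad n,\qquad n+k-\omega_n,\qquad 2n+k-l-2\omega_n
\]
respectively. The four formulae satisfy these four linear recurrences, so $\omega^{k,l}$ solves \eqref{red}. For $k>l$, put $\omega_n^{k,l}=n-\omega_n^{l,k}$.

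The increments of $\omega^{k,l}$ are $0$ or $1$. Hence the four sequences
\begin{equation}\label{dist}
\omega_n,\qquad n-\omega_n,\qquad \omega_n-k,\qquad n-l-\omega_n
\end{equation}
are nondecreasing. Their zero sets are $I(k)$, $I(l)$, $J(k)$ and $J(l)$. Here $I(k)=(-\infty,1]$ for even $k$, $I(k)=\{0\}$ for odd $k$, and
\[
J(k)=\begin{cases}(-\infty,1], & k=0,\\ [2k-1,2k+1], & 1\le k\le N,\\ [N+k,N+k+1], & k>N.\end{cases}
\]
In every case $I(k)\cap I(k+1)$ and $J(k)\cap J(k+1)$ are single points.

Now let $\Gamma+\Delta=2N+1$ with $\Gamma,\Delta\geq0$ real. Write
\[
\Gamma=i+\gamma,\qquad \Delta=j+1-\gamma,\qquad 0\le\gamma\le1,
\]
with integers $i,j\geq0$ and $i+j=2N$. For $\max(0,\beta+\gamma-1)\le s\le\min(\beta,\gamma)$, define
\begin{equation}\label{sol}
W_n=(1-\beta-\gamma+s)\,\omega^{i,j+1}_n+(\beta-s)\,\omega^{i,j+1}_{n+1}+(\gamma-s)\,\omega^{i+1,j}_n+s\,\omega^{i+1,j}_{n+1}.
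\end{equation}
The four weights are nonnegative and sum to one, so $(\beta,\gamma,s)$ ranges over a tetrahedron.

\begin{lemma}\label{convex}
The sequence \eqref{sol} solves \eqref{red}. In the interior of the tetrahedron, $W_n\notin\{A_n,B_n,C,D\}$ for every $n$.
\end{lemma}

\begin{proof}
Each of $W_n-C$, $B_n-W_n$, $W_n-D$ and $A_n-W_n$ is the combination, with the same weights, of four numbers. These are the values at $n$ and $n+1$ of the corresponding sequence \eqref{dist} for $\omega^{i,j+1}$ and $\omega^{i+1,j}$. The two sequences concerned are nondecreasing and have a common zero, so the four numbers do not include both signs. They have only one common zero, so the four numbers are not all zero. The first fact shows that \eqref{red} respects the convex combination. The second gives the last assertion.
\end{proof}

\begin{theorem}\label{thm:hyp}
Equation \eqref{uP3} is solved by the valuation of a hypergeometric solution of \eqref{qP3}, for some valued field and some lift of the coefficients, if and only if
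\[
|A-B|+|C-D|=(2N+1)|Q|\quad\text{for an integer }N\ge0 .
\]
In that case every sequence \eqref{sol} is such a valuation. If none of $\beta$, $\gamma$, $\beta+\gamma$, $\beta-\gamma$ is an integer, there are no others.
\end{theorem}

\begin{proof}
\emph{Necessity.} Choose the labelling with $\kappa=q^{-2N}$, so that $\Gamma+\Delta=2N+1$ with signs. The condition holds if $\Gamma,\Delta\ge0$. It also holds, possibly with another $N$, if they are integers. Suppose then that they are not integers and that one is negative. Both then lie outside $[0,1]$. We show by induction on $N$ that $W=\nu(w)$ cannot solve \eqref{uP3} even for $n\ll0$.

If it does, Lemma \ref{linear} gives, for $n\ll0$,
\[
W_n=Rn+S,\qquad 0\le R\le1,\qquad \max(A_n,B_n)\le W_n\le\min(C,D).
\]
Cancellation could then occur only in the numerator of \eqref{qP3} or only in the denominator. Either would violate \eqref{uP3}. Hence $\nu(z_n)=R-\Gamma$, which is neither $0$ nor $K$. For $N=0$ this contradicts Lemma \ref{nodal}.

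For $N\ge1$ it shows that $\B$ involves no cancellation. As $\B$ is subtraction free, its max-plus form preserves \eqref{uP3}. So $\nu(\tilde w)$ solves the transformed equation for $n\ll0$. After both relabellings the parameters are $(\Delta-1,\Gamma-1)$. They have sum $2N-1$ and one of them is negative, which completes the induction.

\emph{Existence.} First let $(\beta,\gamma,s)$ be an interior point. Put $(\gamma^\circ,s^\circ)=(\gamma,s)$ if $i$ is even, and $(\gamma^\circ,s^\circ)=(1-\gamma,\beta-s)$ if $i$ is odd. Then $(\beta,\gamma^\circ,s^\circ)$ is also interior. Let $W^\circ$ be the corresponding sequence \eqref{sol} with $N=0$. From the first line of the definition of $\omega$,
\begin{equation}\label{tail}
W_n=W_n^\circ=\gamma^\circ n+s^\circ\qquad(n\le0).
\end{equation}

Give the field $\mathbb{Q}(b,c,d,q,w^\circ_0)$ the monomial valuation in which the five indeterminates have weights $\beta,0,\gamma^\circ,1,s^\circ$. Put $a=bd/(qc)$, and let $w^\circ$ be the Riccati solution starting at $w_0^\circ$. By \eqref{ric}, $\nu(w^\circ_1)=\beta+\gamma^\circ-s^\circ=W_1^\circ$. Lemma \ref{convex} excludes cancellation at every step, so $\nu(w^\circ)=W^\circ$.

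A relabelling followed by $\B$ realises any of the moves
\[
(|\Gamma|,|\Delta|)\mapsto(|\Delta|\pm1,\ |\Gamma|\pm1)
\]
whose result is positive. For such a move the signed parameters lie outside $[0,1]$, and $K\neq0$ because $\gamma\notin\Z$. Start from $(\gamma^\circ,1-\gamma^\circ)$. Make $N$ moves raising both entries, and then $|i-j|/2$ moves raising one and lowering the other. The total number of moves is $\max(i,j)$, which has the parity of $i$. So we can arrive at $(i+\gamma,\,j+1-\gamma)$.

Let $w$ be the resulting hypergeometric solution, rescaled and shifted to restore our normalisation. By Lemma \ref{tails}(1) and \eqref{tail}, $\nu(w_n)=W_n$ for $n\ll0$. By Lemma \ref{convex}, this propagates to all $n$.

The $w_n$ are fixed nonzero rational functions of the five indeterminates. Their monomial valuations depend continuously on the weights. So $\nu(w)=W$ on the boundary of the tetrahedron as well.

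\emph{Completeness.} Suppose that none of $\beta,\gamma,\beta\pm\gamma$ is an integer, and let $w$ be hypergeometric with $\nu(w)$ a solution of \eqref{uP3}. The hypothesis persists along every chain. It ensures that $A_n,B_n\notin\{C,D\}$, so all our maps are isomorphisms for every $n$.

Apply the inverse of the chain just used. Since $\gamma\notin\Z$, only the labellings in which $\Gamma$ and $\Delta$ have the same sign can have $\kappa\in q^{2\Z}$. We therefore reach $\kappa=1$. By Lemma \ref{nodal} we obtain a Riccati solution $w^\circ$, with values in $\mathbb P^1$.

Let $\sigma=\nu(w_0^\circ)\in[-\infty,\infty]$, and put
\[
I_+=[0,\beta],\qquad I_-=[\beta+\gamma^\circ-1,\ \gamma^\circ].
\]
Let $\sigma_\pm$ be the point of $I_\pm$ nearest to $\sigma$. By \eqref{ric},
\[
\nu(w^\circ_1)=\beta+\gamma^\circ-\sigma_+,\qquad \nu(w^\circ_{-1})=\sigma_--\gamma^\circ .
\]
The first formula holds unless $\sigma$ is an endpoint of $I_+$, and the second unless it is an endpoint of $I_-$.

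Let $s^\circ$ be the point of $I_+\cap I_-$ nearest to $\sigma$, and let $W^\circ$ be the corresponding sequence \eqref{sol} with $N=0$. The four endpoints are distinct. So for at least one choice of sign, $\sigma_\pm=s^\circ$ and $\sigma$ is not an endpoint of $I_\pm$. Thus $\nu(w^\circ_n)=W^\circ_n$ at $n=1$ or at $n=-1$. Now
\[
C<W_n^\circ<B_n\quad(n\ge1),\qquad A_n<W_n^\circ<D\quad(n\le-1).
\]
By \eqref{ric}, the agreement extends to all $n\ge1$ or to all $n\le-1$.

On either tail $W^\circ$ satisfies the corresponding hypothesis of Lemma \ref{tails}; for $n\geq0$ we have $W^\circ_n+W^\circ_{n+1}=\gamma^\circ+B_n$. So the chain involves no cancellation on that tail. It gives the same valuations there for $w^\circ$ as for the seed with parameter $s^\circ$ in the existence proof. Hence $\nu(w)$ agrees with one of the sequences \eqref{sol} on a tail. Both solve the reversible equation \eqref{uP3}, so they agree everywhere.
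\end{proof}

For $N=\gamma=0$, formula \eqref{sol} interpolates linearly between consecutive values of $\lfloor n/2\rfloor_+$. It can be written as
\[
W_n=\max_{k\in\Z_{\ge0}}k(n+\beta-k)-\max_{k\in\Z_{\ge0}}k(n+\beta-k-1),
\]
which is the solution found in \cite{O}. That family is one edge of the first tetrahedron.

The last assertion of the theorem needs some genericity. Take $N=0$, $0<\beta=\gamma<1$ and $b=d$, and consider a Riccati solution with $\nu(w_0+d)=\gamma-\varepsilon$, where $0<\varepsilon<\gamma$. The cancellations in the numerator and denominator of \eqref{qP3} balance at $n=0$, and there are no others. The valuation solves \eqref{uP3} with $(W_0,W_1)=(\gamma,\gamma-\varepsilon)$, so it is not of the form \eqref{sol}. Such balancing is the possibility raised in \cite{O}.

\section{Conclusion}

The existence of hypergeometric solutions of $u$-$\mathrm{P}_{\mathrm{III}}$ is decided by one condition on the parameters, and at every order the solutions are built from four integer sequences. For arbitrary solutions of $q$-$\mathrm{P}_{\mathrm{VI}}$, Theorems \ref{thm:ql} and \ref{thm:conf} limit how far the valuation can depart from the ultradiscrete evolution.

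Two cases remain open. We have not listed the additional hypergeometric solutions that can arise when one of $\beta,\gamma,\beta\pm\gamma$ is an integer. We also do not know the precise extent of Theorem \ref{thm:conf} at small or resonant energy. The periodic examples in Theorem \ref{thm:ql} show that some restriction is necessary there.

\end{document}
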